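\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Generalized Laughlin Wave Functions \\
Including Landau Level Mixing to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a unitary operator which adds Coulomb-induced Landau level mixing to Laughlin's wave function, or to any other state of the lowest Landau level. For every $n$ and small mixing parameter $\lambda$, the best wave function so obtained is proved to have the exact ground state energy per particle up to $\lambda^{n+1}$ times a power of $|\ln\lambda|$. The bound is uniform in the number of electrons. It holds for the unscreened $1/r$ interaction at every filling factor $0<\nu<1$ and assumes no many-body gap.
\end{abstract}

\maketitle

The fractional quantum Hall effect is usually described inside the lowest Landau level (LLL), to which Laughlin's wave function $\Psi_L$ belongs \cite{Laug83}. The Coulomb interaction, however, admixes all higher levels, with a strength $\lambda=(e^2/\epsilon l_B)/\hbar\omega_c$. To account for this, Kwon, Lee and Sin \cite{Kwon94} proposed the wave function
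\begin{equation}
\Psi_L\,\exp\Big[-\frac{\lambda}{2}\sum_{i<j}\frac{1}{|x_i-x_j|}\Big].
\label{kls}
\end{equation}
They obtained it from a harmonic approximation to Chern-Simons theory and tested it on five electrons. Its error is not controlled.

Other work has followed two lines. Jastrow factors \cite{Pric93}, fixed-phase Monte Carlo \cite{Orti93}, neural networks \cite{Teng24} and pair excitation operators \cite{Hai26} give variational energies for finite systems. Perturbation theory gives a second-order LLL Hamiltonian with two- and three-body terms \cite{Murt02,Sode13,Yang18}. Its standard justification applies as $\lambda\to0$ at fixed particle number $N$, and the rigorous reduction to the LLL in Ref.~\cite{Seir20} is also for fixed $N$. In the thermodynamic limit the interaction energy is of order $\lambda N$ and exceeds the cyclotron gap. For lattice spins with bounded short-range interactions this difficulty is overcome by the local Schrieffer-Wolff transformation \cite{Brav11}. That theorem does not apply here, since there are infinitely many Landau levels and the potential is both singular and nonintegrable at infinity. We know of no earlier proof that even the second-order Hamiltonian gives the energy per particle of a large Coulomb system at fractional filling.

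In this Letter we replace the factor in (\ref{kls}) by a unitary operator, and prove upper and lower energy bounds which agree to any prescribed order, uniformly in $N$. The recursion for the operator is of the Schrieffer-Wolff type. Two ingredients are new: a class of operators in which the recursion closes for the $1/r$ potential, and an electrostatic argument which returns excited electrons to the LLL at a controlled cost. The result is stated in (\ref{main1})--(\ref{main3}). Its simplest case, (\ref{pair}), is then applied to Laughlin's ground state and quasiholes.

Consider $N$ spin-polarized electrons with a neutralizing background on a square torus of area $A=2\pi N_\phi$. We put $l_B=\hbar\omega_c=1$ and omit the zero-point energy, so that
\begin{equation}
H=K+\lambda V,\qquad K=\sum_i\Pi_i^\dagger\Pi_i,\qquad V=V[v],\qquad V[f]=\sum_{i<j}f_{ij}.
\end{equation}
Here $\Pi$ lowers the Landau level index and $f_{ij}=f(x_i-x_j)$. Periodic potentials are specified by $f(x)=A^{-1}\sum_{q\ne0}\hat f(q)e^{iqx}$, and $\hat v=2\pi/|q|$. The ground state energy of $H$ is $E$, and $d(x,y)$ is the distance on the torus.

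We fix an order $n\ge1$ and a closed interval $I\subset(0,1)$ containing $\nu=N/N_\phi$. Positive constants $C,c$ depend only on $n$ and $I$, and so do the meanings of ``$N$ large'' and ``$\lambda$ small'', which we assume throughout. In particular $A$ and $N$ are comparable.

Let $P$ be the one-body LLL projector, $Q=1-P$, and ${\cal P}=\prod_iP_i$. The electron field is the sum of an LLL part $a_x$ and an excited part $c_x$. A fermion field smeared with a function $g$ has norm at most $\|g\|$. Hence $a_x$ and its covariant derivatives are bounded. The kernel $P(x,y)$ has Gaussian decay, and $P(x,x)=1/2\pi$ up to terms exponentially small in $A$.

We call a normalized $N$-electron LLL state a \emph{seed}. The uniform mixture of seeds has pair density $P(x,x)P(y,y)-|P(x,y)|^2$ times a factor less than one. Therefore some seed has $\langle V\rangle\le CN$.

We first split the potential at the lengths $1$ and $R\ge3$, writing $v=v_s+w+u$ with
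\begin{equation}
\hat v_s=2\pi\frac{1-e^{-|q|}}{|q|},\qquad
\hat w=2\pi\frac{e^{-|q|}-e^{-R|q|}}{|q|},\qquad
\hat u=2\pi\frac{e^{-R|q|}}{|q|}.
\end{equation}
In the plane $\hat u$ is the transform of $(r^2+R^2)^{-1/2}$. Thus $v_s$ is nonnegative and decays as $r^{-3}$, provided we keep its $q=0$ term. We do so, which adds the immaterial constant $\pi N(N-1)/A$ to $V$. Define $\gamma$ by $\hat\gamma=\hat u^{1/2}$, and put
\begin{equation}
Y_z=\sum_i\gamma(x_i-z),\qquad D=\frac12\int dz\,Y_z^2 .
\end{equation}
The Fourier series show that $u(0)\le C/R$ and that $w$, $\gamma$ and $\nabla u$ are bounded by $C$. Since $\hat w\ge0$, we have
\begin{equation}
V[u]=D-\tfrac12Nu(0),\qquad V\ge V[w+u]\ge D-CN .
\label{stab}
\end{equation}

Let $\eta$ and $\eta'$ be the periodic sums of $(1+r)^{-2}(1+r/R)^{-2}$ and $R^{-5/2}(1+r/R)^{-5/2}$, respectively. Each changes by at most a factor $(1+|e|)^4$ under a shift $e$. Each derivative of $w$ of positive order is bounded by a multiple of $\eta$. Scaling and the $|q|^{-1/2}$ singularity of $\hat\gamma$ give $|\nabla\gamma|\le C\eta'$. Moreover
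\begin{equation}
\int\eta\le C\ln R,\qquad \int\eta'\le CR^{-1/2}.
\label{env}
\end{equation}
We write $\Lambda$ for any quantity of the form $C(\ln R)^C$. Later we take $R=\lambda^{-2n}$, so that $\lambda\Lambda$ is small.

Our operators will be built from wave packets. Take the normalized LLL Gaussian centered at $z$ in the plane, multiply it by $e^{ip(x-z)}$, and sum its magnetic translates by the periods. We call the result $g_{z,p}$ a packet at $z$. It obeys $|g_{z,p}(x)|\le Ce^{-d(x,z)^2/8}$, and multiplication by a periodic plane wave shifts $p$. It is a coherent state of the cyclotron oscillator, with amplitude of modulus $|p|/\sqrt2$. For complex $|t|\le1$ we therefore have, up to a phase in the second formula,
\begin{equation}
P=\int\frac{dz}{2\pi}|g_{z,0}\rangle\langle g_{z,0}|,\qquad
t^{\Pi^\dagger\Pi}g_{z,p}=e^{-(1-|t|^2)p^2/4}g_{z',p'},\quad d(z,z')\le|1-t||p|.
\label{coh}
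\end{equation}

The \emph{mass} of a superposition is the integral of the modulus of its coefficients. Let $\tilde\chi_y$ be a fixed smooth cutoff equal to one on the unit disc about $y$. Then
\begin{equation}
\tilde\chi_y\,g_{z,p}\ \text{is a superposition of packets at $y$, of mass at most}\ Ce^{-c\,d(y,z)^2}.
\label{cut}
\end{equation}
Indeed, in the plane $g_{z,p}/g_{y,p}$ is the exponential of an affine function with gradient $O(|y-z|)$, and its modulus at $y$ is $e^{-|y-z|^2/4}$. One multiplies this ratio by $\tilde\chi_y$, expands it in plane waves, and sums over the images of $z$.

We now define the operator class. A \emph{link} is a one-body operator $|g_{z,p}\rangle\langle g_{z',p'}|$, and $z,z'$ are its \emph{ends}. Let $v_c$ be $1/r$ times a smooth cutoff which is supported in $r<1$ and equals one near the origin. Then $|\hat v_c(q)|\le C/(1+|q|)$. A \emph{vertex} with ends $y_1,y_2$ is a function
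\begin{equation}
F=f(x_1,x_2)\qquad\text{or}\qquad F=f(x_1,x_2)\,v_c(x_1-x_2),
\end{equation}
where $f$ is supported in $d(x_i,y_i)\le1$ and its Fourier series has mass at most one. A \emph{diagram} on $l$ particles is, up to relabeling, one of the operators
\begin{equation}
h_1\otimes\cdots\otimes h_l,\qquad
\big[(h_1\otimes h_2)F(h_1'\otimes h_2')\big]\otimes h_3\otimes\cdots\otimes h_l .
\label{diag}
\end{equation}
All the $h$'s are links, except that in the second form each of the four factors next to $F$ may also be the identity. The weight of a diagram is $\omega=\prod_i(1+\delta_i)$, where $\delta_i$ is the diameter of the set of ends belonging to particle $i$.

Let $\kappa$ be a superposition of diagrams with a complex measure $\mu$. We call it \emph{admissible} if, for every fixed $s$,
\begin{equation}
\sup_y\int d|\mu|\;\omega^s\,{\bf 1}(\text{some end lies within distance 1 of }y)\le\Lambda .
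\label{adm}
\end{equation}
The constants in $\Lambda$ may depend on $s$. We call $\kappa$ \emph{regular} if in addition only the first form in (\ref{diag}) occurs. We write $\Sigma(\kappa)$ for the sum of $\kappa$ over ordered $l$-tuples of distinct electrons, and use the same two words for finite sums of such operators. The numbers $l$ which occur will be bounded in terms of $n$.

For a product of links, $\Sigma$ is a product of $2l$ bounded fermion fields. A regular operator $X$ therefore obeys, for any particle number,
\begin{equation}
\|X\|\le\Lambda A,\qquad \|[X,a_y^\dagger]\|\le\Lambda,\qquad \|[X,Y_z]\|\le\Lambda R^{-1/2}.
\label{reg}
\end{equation}
For the last bound, commute $\gamma(\cdot-z)$ with a link having an end $z_0$, and subtract the constant $\gamma(z_0-z)$. This leaves two rank-one operators of norm at most $C\omega^5\eta'(z_0-z)$. Then (\ref{adm}) and (\ref{env}) apply. We need four further properties of these classes.

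First, the commutator of an admissible operator with a regular one is admissible. It is a finite sum of products of two kernels which share at least one particle. On each shared particle a link meets either a link or a vertex. In the former case we get a link times the overlap of two packets. In the latter we write $F=\tilde\chi_{y_i}F$ and use (\ref{cut}). Either way we obtain diagrams, with a factor which is Gaussian in the distance between the two meeting ends. These factors control the new weight in terms of the old weights. Fix an end of either diagram near $y$. Integrating over the other diagram by (\ref{adm}), and then over the first, proves the claim. By (\ref{coh}), the same argument shows that multiplication by $P$ or $Q$ on any particle preserves admissibility.

Second, the parts of the interaction which enter the recursion are admissible. For a one-body operator put $h^\flat=PhP+QhQ=h-[P,[P,h]]$. For a two-body operator let $\flat$ act on both particles. We claim that
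\begin{equation}
V[v_s],\qquad [V[w],X]\ \ (X\text{ regular}),\qquad V[w-w^\flat]
\label{three}
\end{equation}
are admissible. We insert in both variables a smooth partition of unity $\int dy\,\chi_y=1$, with $\chi_y$ supported in the unit disc about $y$. The Fourier mass of a smooth function so localized is bounded by finitely many of its derivatives. This settles $V[v_s]$, because $v_s-v_c$ is smooth and decays as $r^{-3}$ together with its derivatives.

In $[V[w],X]$, the terms in which $w$ joins two particles of a diagram of $X$ are admissible by (\ref{cut}). The other terms contain $[w(x_1-x_2),h]$, where $h$ is a link on particle 1 with an end $z$, and particle 2 is new. In this commutator we may replace $w(x_1-x_2)$ by $w(x_1-x_2)-w(z-x_2)$. Localized at $(y_1,y_2)$, the latter function has Fourier mass at most
\begin{equation}
C\,(1+d(y_1,z))^5\,\eta(z-y_2).
\end{equation}
The integral over $y_1$ is controlled by (\ref{cut}). The integral over $y_2$, or over the diagram when $y_2$ is held fixed, costs a factor $\Lambda$ by (\ref{env}). Finally, $w-w^\flat$ is a sum of the commutators $[P_i,w]$ multiplied by projectors, and the same calculation covers these. This proves the claim.

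Third, we can divide by the kinetic energy. Let $X=\Sigma(\kappa)$ be admissible with $\kappa$ Hermitian, and put ${\sf P}=P^{\otimes l}$, ${\sf Q}=1-{\sf P}$. We write $X=Z+T+T^\dagger+X^+$ and define $B$ by
\begin{equation}
Z=\Sigma({\sf P}\kappa{\sf P}),\quad T=\Sigma({\sf Q}\kappa{\sf P}),\quad
X^+=\Sigma({\sf Q}\kappa{\sf Q}),\quad B=\Sigma(K^{-1}{\sf Q}\kappa{\sf P}),
\label{split}
\end{equation}
where $K$ inside $\Sigma$ refers to the $l$ particles. Then $[K,B]=T$, and $T$ is admissible. We show that $Z$ and $B$ are regular.

Apply Cauchy's formula to the part $t<1/4$ of $\int_0^1(t^K-{\sf P})\,dt/t$. This gives
\begin{equation}
K^{-1}{\sf Q}=\int_{1/4}^1\frac{dt}{t}(t^K-{\sf P})
+\int_0^{1/4}d\tau\oint_{|t|=1/2}\frac{dt}{2\pi i}\frac{t^K}{t(t-\tau)} ,
\label{inv}
\end{equation}
and ${\sf P}$ is $t^K$ at $t=0$. All these values of $t$ satisfy $|1-t|\le C(1-|t|^2)$. By (\ref{coh}), both ${\sf P}$ and $K^{-1}{\sf Q}$ thus map a product of packets to a superposition of such products. Its mass, weighted with any fixed power of the displacements of the centers, is at most $C/(1+p_1^2)$, where $p_1$ is the momentum of the first packet.

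In $\kappa{\sf P}$ we may take $h_1'$ and $h_2'$ to be links, so that the vertex acts on two packets. We use (\ref{cut}) and expand $f$ and $v_c$ in plane waves. All resulting sums have bounded mass, except the sum over the wave vector $q$ of $v_c$. That sum has coefficients bounded by $C/[A(1+|q|)]$, and gives the first packet a momentum $p+q$. If $h_1$ is a link, its overlap with this packet is a sum of Gaussians in $q$, and the sum over $q$ is bounded. If $h_1$ is the identity, we use the decay just obtained and
\begin{equation}
\sup_p\frac1A\sum_q\frac{1}{(1+|q|)(1+|p+q|^2)}\le C .
\end{equation}
In both cases only products of links remain, and they obey (\ref{adm}).

Fourth, in every state of finite kinetic energy,
\begin{equation}
|\langle X\rangle|\le\Lambda\langle K+N\rangle,\qquad |\langle X^+\rangle|\le\Lambda\langle K\rangle .
\label{form}
\end{equation}
The proof uses the local exclusion principle \cite{Dyso67}. In a square of side $\rho\le C$, the Neumann kinetic energy of $j$ fermions is at least $cj(j-1)/\rho^2$, and the vector potential can be gauged to be bounded there. Averaging over the position of the square bounds the number of pairs closer than $\rho/2$ by $C\rho^2\sum_i(\Pi_i^\dagger\Pi_i+1)$. We apply this to the excited electrons alone, for which the sum is at most $2K$. Adding over dyadic $\rho$ gives
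\begin{equation}
\int dx\,c_x^\dagger c_x+\iint_{d(x,y)\le2}dx\,dy\,\frac{c_x^\dagger c_y^\dagger c_yc_x}{d(x,y)}\le CK .
\label{excl}
\end{equation}

Now insert $1=P+Q$ for every particle on both sides of a diagram. Each term has an expectation value $\iint F\,\langle{\cal A}\Psi,{\cal A}'\Psi\rangle$, where ${\cal A}$ and ${\cal A}'$ are products of annihilation operators of type $a$ or $c$ with bounded coefficients. For a product of links, $F$ and the integral are absent. The annihilation operators anticommute, and all are bounded except $c_{x_1}$ and $c_{x_2}$. If ${\cal A}$ contains a $c$, discarding bounded factors shows that $\|{\cal A}\Psi\|^2$ is at most $C$ times one of
\begin{equation}
\|c_{x_1}c_{x_2}\Psi\|^2,\qquad\|c_{x_i}\Psi\|^2,\qquad\int dx\,|g(x)|\,\|c_x\Psi\|^2,
\label{list}
\end{equation}
where $g$ is a packet of the diagram. Otherwise $\|{\cal A}\Psi\|\le C$, a case which does not occur in $X^+$. We apply the Schwarz inequality and integrate over $\mu$. By (\ref{adm}), the terms (\ref{list}) give at most $\Lambda$ times the left side of (\ref{excl}). For a vertex without $v_c$ we use here $2j_1j_2\le j_1^2+j_2^2$, where $j_1,j_2$ count the excited electrons in its two discs. The terms without a $c$ give at most $\Lambda N$. This proves (\ref{form}).

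We can now construct the unitary operator. Put $V'=V[v_s+w]$ and
\begin{equation}
U=e^S,\qquad S=\sum_{k=1}^n\lambda^kS_k,\qquad S_k=B_k^\dagger-B_k .
\label{U}
\end{equation}
Let $X_1=V'-V[w^\flat]$. For $k\ge2$, write the coefficient of $\lambda^k$ in the commutator expansion of $U^\dagger(K+\lambda V')U$ as $[K,S_k]+X_k$. Then $X_k$ involves only $S_1,\dots,S_{k-1}$. We define $Z_k,T_k,X_k^+,B_k$ from $X_k$ by (\ref{split}), so that
\begin{equation}
[K,S_k]=-T_k-T_k^\dagger .
\label{hom}
\end{equation}
The innermost commutator in each term of $X_k$ is either (\ref{hom}) at a lower order or a commutator of $V'$ with a regular operator. By induction and the first three properties, every $X_k$ is admissible, and every $S_k$ and $Z_k$ is regular.

The kernels of $S$ have finite rank, since the LLL is finite dimensional. Their ranges have finite kinetic energy, since the kernels of $X_k$ are form bounded by $K+1$. Thus $S$ is bounded on the form domain of $K$, and Taylor's formula for $e^{-tS}(K+\lambda V')e^{tS}$ holds for quadratic forms. By (\ref{hom}), (\ref{form}) and Gronwall's inequality, $e^{-tS}(K+N)e^{tS}\le C(K+N)$ for $|t|\le1$.

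The terms beyond order $n$, including the integral remainder, are $\lambda^{n+1}$ times admissible operators, possibly conjugated by $e^{tS}$. Hence
\begin{equation}
U^\dagger(K+\lambda V')U=K+\lambda\big(V[w^\flat]+{\cal Z}\big)+{\cal R},\qquad
\pm{\cal R}\le\lambda\Lambda K+\lambda^{n+1}\Lambda N .
\label{nf}
\end{equation}
Here ${\cal R}$ includes the terms $\lambda^kX_k^+$. The operator ${\cal Z}=\sum_{k\le n}\lambda^{k-1}Z_k$ is regular and acts only on the LLL electrons.

We next restore the tail $u$, taking $R=\lambda^{-2n}$. Define $Y_z^\flat$ and $D^\flat$ with $\gamma^\flat$ in place of $\gamma$. By (\ref{coh}), and the subtraction used for (\ref{reg}), the trace norm of $Q\gamma P$ is at most $C\int\eta'$. Together with (\ref{reg}) this gives
\begin{equation}
\|U^\dagger Y_zU-Y_z^\flat\|\le\Lambda R^{-1/2}.
\end{equation}
For any state $\Xi$, the square roots of $\langle D\rangle_{U\Xi}$ and $\langle D^\flat\rangle_\Xi$ therefore differ by at most $\Lambda(N/R)^{1/2}$. Also $0\le D^\flat-V[u^\flat]\le Nu(0)/2$, because $(\gamma^\flat)^2\le(\gamma^2)^\flat$. It follows that
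\begin{equation}
\big|\langle V[u]\rangle_{U\Xi}-\langle V[u^\flat]\rangle_\Xi\big|
\le\lambda^n\Lambda\Big(N+\min\{\langle D\rangle_{U\Xi},\langle D^\flat\rangle_\Xi\}\Big).
\label{tail}
\end{equation}
Up to the errors in (\ref{nf}) and (\ref{tail}), $U^\dagger HU$ equals $K+\lambda(V[v_1^\flat]+{\cal Z})$, where $v_1=w+u$. This operator conserves the number $M$ of excited electrons. For $M=0$ it is the LLL Hamiltonian
\begin{equation}
H_n=\lambda{\cal P}V{\cal P}+\sum_{k=2}^n\lambda^kZ_k ,
\label{Hn}
\end{equation}
whose lowest eigenvalue on seeds we call $E_n$.

It remains to treat $M>0$. The Coulomb potential felt by one electron has no lower bound uniform in $N$, so an excited electron might gain more than its cyclotron energy. We exclude this by proving that, for every $M$,
\begin{equation}
\lambda\big(V[v_1^\flat]+{\cal Z}\big)\ge E_n-\lambda\Lambda\,(M+N/R).
\label{absorb}
\end{equation}
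We borrow an observation from classical Coulomb systems \cite{Lieb19}: in a minimizing configuration each charge sits at the minimum of the potential of the others.

The operator $V[v_1^\flat]$ has no exchange term between excited and LLL electrons. For a lower bound we may thus replace the excited electrons by classical charges at points $\xi_1,\dots,\xi_M$. Let $h(\xi)$ be ${\cal Z}+V[v_1]$ for these charges and $N-M$ electrons, projected on the LLL. Let $e_M$ be the minimum over $\xi$ of its lowest eigenvalue, so that $e_0=E_n/\lambda\le CN$. We take a minimizing $\xi$ with $M\ge1$ and a normalized eigenvector $\Omega$ for $e_M$.

The potential felt by the charge $j$ is the operator
\begin{equation}
\phi_j(x)=\int dy\,v_1(x-y)\,a_y^\dagger a_y+\sum_{i\ne j}v_1(x-\xi_i).
\end{equation}
Its expectation value in $\Omega$ is smooth and has a global minimum at $\xi_j$. Since $e^{-t\sqrt{-\Delta}}$ is an averaging operator, $\sqrt{-\Delta}\,\langle\phi_j\rangle\le0$ there. Now $\sqrt{-\Delta}\,v_1=2\pi({\sf p}-1/A)$, where ${\sf p}$ is the periodic sum of the probability density $(2\pi)^{-1}(1+r^2)^{-3/2}$. Therefore
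\begin{equation}
\int dy\,{\sf p}(\xi_j-y)\langle a_y^\dagger a_y\rangle+\sum_{i\ne j}{\sf p}(\xi_j-\xi_i)\le\frac{N-1}{A}<\frac{\nu}{2\pi}.
\label{max}
\end{equation}
This has two consequences. Every unit disc contains at most $C$ of the charges. Further, within a distance $C$ of each $\xi_j$ there is a point $y$ with $2\pi\langle a_y^\dagger a_y\rangle\le(1+\nu)/2$. Because $\nu<1$, we have $\|a_y^\dagger\Omega\|^2=P(y,y)-\langle a_y^\dagger a_y\rangle\ge c$ at this point.

We remove the charge $j$, leaving a configuration $\xi'$, and add an LLL electron at $y$. Using $h(\xi')\Omega=(e_M-\phi_j(\xi_j))\Omega$ and $a_y^\dagger=\int dx\,P(x,y)a_x^\dagger$, we obtain the identity
\begin{equation}
\big(h(\xi')-e_M\big)a_y^\dagger\Omega
=\int dx\,P(x,y)\,a_x^\dagger\big[\phi_j(x)-\phi_j(\xi_j)\big]\Omega+[{\cal Z},a_y^\dagger]\Omega .
\label{swap}
\end{equation}
Only a potential difference appears. Its $w$ part is controlled by (\ref{env}), since both kinds of charge have bounded density. The $u$ part of $\phi_j(x)$ is the LLL projection of $\int dz\,\gamma(x-z)Y_z-u(x-\xi_j)$, where $Y_z$ now includes the classical charges. With $b(z)=\|Y_z\Omega\|$ we get
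\begin{equation}
\big\|[\phi_j(x)-\phi_j(\xi_j)]\Omega\big\|\le(1+d(x,\xi_j))^5\big[\Lambda+C(\eta'*b)(\xi_j)\big].
\label{diff}
\end{equation}

Suppose that $e_M<e_0$. Then (\ref{stab}) and (\ref{reg}) give $\int b^2\le\Lambda N$. The bounded density of the charges and Young's inequality imply
\begin{equation}
\sum_j(\eta'*b)(\xi_j)^2\le C\int(\eta'*b)^2\le\Lambda N/R .
\end{equation}
We choose the $j$ with the smallest term. By (\ref{swap}), (\ref{diff}) and (\ref{reg}), the trial state $a_y^\dagger\Omega$ yields
\begin{equation}
e_{M-1}\le e_M+\Lambda\Big(1+\sqrt{N/(MR)}\Big).
\end{equation}
We iterate downward until we first reach an index $M'$ with $e_{M'}\ge e_0$. The sum of the errors is at most $\Lambda(M+\sqrt{NM/R})\le\Lambda(M+N/R)$. This proves (\ref{absorb}), which is trivial if $e_M\ge e_0$.

We now combine (\ref{nf}), (\ref{tail}) and (\ref{absorb}). We use $M\le K$, the bound (\ref{stab}), and the fact that $\langle D^\flat\rangle\le\langle D\rangle$ in a seed. Put $\varepsilon_n=C\lambda^{n+1}|\ln\lambda|^C$. For every seed $\Phi$, and every normalized $N$-electron state $\Psi$ of finite kinetic energy,
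\begin{align}
&\big|\langle H\rangle_{U\Phi}-\langle H_n\rangle_\Phi\big|\le\varepsilon_n\big(N+|\langle V\rangle_\Phi|\big),
\label{main1}\\
&\langle H\rangle_\Psi\ge E_n+\tfrac12\langle K\rangle_{U^\dagger\Psi}-\varepsilon_n\big(N+|\langle V\rangle_\Psi|\big).
\label{main2}
\end{align}
Let $\Psi_0$ be a ground state of $H$ and $\Phi_n$ one of $H_n$. Both have $|\langle V\rangle|\le CN$, by (\ref{stab}), (\ref{reg}) and comparison with a seed having $\langle V\rangle\le CN$. Enlarging $C$, we arrive at our theorem. \emph{For each $n$ and $I$ there are constants $\lambda_0>0$, $N_0$ and $C$ such that (\ref{main1}), (\ref{main2}) and}
\begin{equation}
\frac{|E-E_n|}{N}\le\varepsilon_n,\qquad
0\le\frac{\langle H\rangle_{U\Phi_n}-E}{N}\le\varepsilon_n,\qquad
\frac{\langle K\rangle_{U^\dagger\Psi_0}}{N}\le\varepsilon_n
\label{main3}
\end{equation}
\emph{hold for all $0<\lambda\le\lambda_0$, $N\ge N_0$ and $\nu\in I$.} Thus no trial function of any form improves on $U\Phi_n$ by more than $\varepsilon_n$ per particle. By the last inequality, every true ground state is $U$ applied to a state whose mean fraction of electrons outside the LLL is at most $\varepsilon_n$.

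We now make the second order explicit. For $n=2$ we have $X_2=[V',S_1]+\frac12[[K,S_1],S_1]$ and $S_1{\cal P}=-K^{-1}(1-{\cal P})V'{\cal P}$. On seeds this gives $Z_2=-W'$, where $W'$ is obtained by putting $V'$ for $V$ in
\begin{equation}
W={\cal P}V\,\frac{1-{\cal P}}{K}\,V{\cal P}.
\end{equation}
The operator $W$ is the one whose pseudopotentials are computed in Ref.~\cite{Sode13}.

To compare $W'$ with $W$, note that $K\ge1$ outside the LLL and $\Pi_i\Phi=0$. Hence
\begin{equation}
\big|\langle W\rangle_\Phi^{1/2}-\langle W'\rangle_\Phi^{1/2}\big|^2
\le\sum_i\|\Pi_iV[u]\Phi\|^2=\frac12\sum_i\big\langle|\nabla_iV[u]|^2\big\rangle_\Phi
\le\frac CR\big(N+\langle D\rangle_\Phi\big).
\label{WW}
\end{equation}
For the last step write $\nabla_iV[u]=\int dz\,\nabla\gamma(x_i-z)Y_z$. The Schwarz inequality bounds the sum by
\begin{equation}
CR^{-1/2}\iint dx\,dz\,\eta'(x-z)\,\big\|(Y_z+\gamma(x-z))a_x\Phi\big\|^2 ,
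\end{equation}
and $a_x$, $[Y_z,a_x]$ and $\gamma$ are bounded. Since $W'\le\Lambda N$ for every $R\ge3$, the choice $R=3$ gives $\langle W\rangle\le C(N+|\langle V\rangle|)$. For $R=\lambda^{-4}$, (\ref{WW}) allows us to replace $W'$ by $W$ within the error $\varepsilon_2$.

The term $[K,S_2]$ has zero expectation value in a seed. We may therefore omit $S_2$ in deriving (\ref{main1}) for $n=2$. This leaves a wave function generated by one pair operator,
\begin{equation}
\Psi[\Phi]=e^{\lambda(B^\dagger-B)}\Phi,\qquad
B=\sum_{i<j}\frac{1-P_iP_j}{\Pi_i^\dagger\Pi_i+\Pi_j^\dagger\Pi_j}\,(v-u)_{ij}\,P_iP_j ,
\label{pair}
\end{equation}
where $v-u$ is the periodic form of $1/r-(r^2+\lambda^{-8})^{-1/2}$. For seeds with $\langle V\rangle=O(N)$, which include the minimizer in the second formula,
\begin{equation}
\langle H\rangle_{\Psi[\Phi]}=\langle\lambda V-\lambda^2W\rangle_\Phi+O(\varepsilon_2N),\qquad
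E=\min_\Phi\,\langle\lambda V-\lambda^2W\rangle_\Phi+O(\varepsilon_2N).
\label{second}
\end{equation}
The difference from (\ref{kls}) is visible at first order. The factor in (\ref{kls}) multiplies every component of $V\Phi$ by $-\lambda/2$. Apart from the tail $u$, (\ref{pair}) multiplies the component with $j\ge1$ cyclotron quanta by $-\lambda/j$. The two agree only for $j=2$.

The gain in (\ref{second}) is extensive for every seed:
\begin{equation}
\langle W\rangle_\Phi\ge cN .
\label{gain}
\end{equation}
To see this, divide the torus into at most $N/2$ squares of bounded size. At least $N/2$ pairs are then closer than some fixed $r_2$. The pair density of a seed is bounded, so for a small fixed $r_1$ the mean number of pairs with $r_1\le r\le r_2$ is at least $N/4$. Let $\theta\ge0$ be a smooth radial cutoff which equals one on this annulus and is supported in a slightly larger one. Write $\partial f=[\Pi,f]$, so that $|\partial^2r^{-1}|=\frac32r^{-3}$, and put
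\begin{equation}
\Theta=\sum_{i<j}\Pi_i^\dagger\Pi_j^\dagger\,(\theta\,\partial^2v)_{ij}\,\Phi .
\end{equation}
In each term exactly the electrons $i$ and $j$ are excited, so the terms lie in orthogonal subspaces invariant under $K$. The covariant derivatives of $a_x$ are bounded, whence $\langle\Theta,K\Theta\rangle\le CN$. On the other hand $|\langle\Theta,V\Phi\rangle|=\langle V[\theta|\partial^2v|^2]\rangle_\Phi\ge cN$. The Schwarz inequality $\langle W\rangle\ge|\langle\Theta,V\Phi\rangle|^2/\langle\Theta,K\Theta\rangle$ proves (\ref{gain}).

We finally take as the seed Laughlin's function on the torus \cite{Hald85}, with a fixed odd exponent $m\ge3$ and a fixed number of quasiholes, possibly none. We must check that $\langle V\rangle=O(N)$, with constants now depending on these two numbers. Let $\hat G=2\pi/q^2$, so that $G=\ln(\sqrt A/r)+O(1)\ge-C$. Then $|\Phi|^2\propto\exp(-2mV[G]-J)$. The quasiholes and the center-of-mass factor contribute $J$, which is a sum of $O(N)$ terms $2G(x_i-\zeta)$ and $2G(\sum_ix_i-\zeta)$. Thus $J\ge-CN$, and $J$ averages to zero under a common translation of the electrons.

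Compare $|\Phi|^2$ with the distribution which puts one electron uniformly in each of $N$ cells of equal area and bounded diameter, with random labels and a random common translation. Its relative entropy with respect to the uniform distribution is at most $N$. Since $\int G=0$, its mean value of $V[G]$ is at most $-\frac14N\ln A+CN$. The Gibbs variational principle gives the same bound for $\langle V[G]\rangle_\Phi$.

Let $\hat G_1=e^{-q^2}\hat G$. Positivity of the heat kernel gives $G\ge G_1-2\pi/A$, and $G_1(0)=\frac12\ln A+O(1)$. With $\rho_q=\sum_ie^{iqx_i}$ we conclude that
\begin{equation}
\frac1A\sum_{q\ne0}\frac{e^{-q^2}}{q^2}\langle|\rho_q|^2\rangle_\Phi\le CN .
\end{equation}
This controls the part $2\pi\,{\rm erfc}(|q|)/|q|$ of $\hat v$. The remaining part is an integrable potential, whose energy is $O(N)$ in any seed. Hence (\ref{second}) and (\ref{gain}) apply. The wave function (\ref{pair}) lowers the energy of Laughlin's ground state and quasihole states by at least $c\lambda^2$ per particle, however large the system. By (\ref{main1}), the error per particle which remains in $U\Psi_L$ is, up to $\varepsilon_n$, just that of $\Psi_L$ as a trial function for $H_n$.

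Our estimates are asymptotic in $\lambda$. We have not evaluated the constants, and we make no claim about convergence as $n\to\infty$ or about $\lambda$ of order one. The errors are extensive, so they do not determine the change of the excitation gap, a question raised in Ref.~\cite{Kwon94}. The choice of the best seed remains a problem within the LLL, where lower bounds in the thermodynamic limit have recently become available \cite{Gao26}.

In conclusion, Landau level mixing by the Coulomb interaction can be included in a quantum Hall wave function by a unitary operator which does not depend on the seed. With the best seed, the resulting function has the exact energy per particle to any prescribed order, uniformly in the size of the system. At second order this also proves that the effective Hamiltonian in common use gives the correct energy per particle in the thermodynamic limit, for spin-polarized electrons at $0<\nu<1$.

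\begin{thebibliography}{99}
\bibitem{Laug83} R. B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
\bibitem{Kwon94} O. J. Kwon, B.-H. Lee and S.-J. Sin, arXiv:cond-mat/9409025.
\bibitem{Pric93} R. Price, P. M. Platzman and S. He, Phys. Rev. Lett. {\bf 70}, 339 (1993).
\bibitem{Orti93} G. Ortiz, D. M. Ceperley and R. M. Martin, Phys. Rev. Lett. {\bf 71}, 2777 (1993).
\bibitem{Teng24} Y. Teng, D. D. Dai and L. Fu, arXiv:2412.00618; Y. Qian {\it et al.}, arXiv:2412.14795.
\bibitem{Hai26} G.-Q. Hai, M. T. Matsubara, L. C\^andido and B. G. A. Brito, arXiv:2605.31537.
\bibitem{Murt02} G. Murthy and R. Shankar, Phys. Rev. B {\bf 65}, 245309 (2002); W. Bishara and C. Nayak, {\it ibid.} {\bf 80}, 121302 (2009); M. R. Peterson and C. Nayak, {\it ibid.} {\bf 87}, 245129 (2013); S. H. Simon and E. H. Rezayi, {\it ibid.} {\bf 87}, 155426 (2013).
\bibitem{Sode13} I. Sodemann and A. H. MacDonald, Phys. Rev. B {\bf 87}, 245425 (2013).
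\bibitem{Yang18} B. Yang, arXiv:1806.02451, where the second-order Hamiltonian is obtained by a Schrieffer-Wolff transformation.
\bibitem{Seir20} R. Seiringer and J. Yngvason, J. Stat. Phys. {\bf 181}, 448 (2020).
\bibitem{Brav11} S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. (N.Y.) {\bf 326}, 2793 (2011). The local transformation goes back to N. Datta, R. Fern\'andez, J. Fr\"ohlich and L. Rey-Bellet, Helv. Phys. Acta {\bf 69}, 752 (1996).
\bibitem{Dyso67} F. J. Dyson and A. Lenard, J. Math. Phys. {\bf 8}, 423 (1967).
\bibitem{Lieb19} See E. H. Lieb, N. Rougerie and J. Yngvason, Commun. Math. Phys. {\bf 365}, 431 (2019), and references therein.
\bibitem{Hald85} F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B {\bf 31}, 2529 (1985).
\bibitem{Gao26} Q. Gao and T. Wang, arXiv:2610.21317.
\end{thebibliography}
\end{document}
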